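# A short proof of Skodlerack's Skolem–Noether theorem for $p$-adic classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider two involution-stable fields that normalise a self-dual hereditary order $\mathfrak a$ and are conjugate under a $p$-adic classical group $G$. Skodlerack proved that, under explicit conditions, they are conjugate under $G\cap\mathfrak a$. We give a short proof of the full theorem, including the quaternionic case, by linear algebra in the graded module of a lattice chain.

## 1. Introduction

### The theorem

Let $k$ be a non-Archimedean local field of odd residue characteristic $p$. Let $D$ be a central division algebra of index $d$ over $k$ with an involution $\rho$. Let $V$ be a finite-dimensional right $D$-vector space with a non-degenerate $\epsilon$-Hermitian form $h$, where $\epsilon=\pm1$:
$$h(vx,wy)=\rho(x)h(v,w)y,\qquad h(w,v)=\epsilon\rho(h(v,w)).$$
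Let $\sigma$ be the adjoint involution on $A=\operatorname{End}_D(V)$, and put $G=\{g\in A:\sigma(g)g=1\}$. We write $o_F,\mathfrak p_F,\kappa_F$ for the valuation ring, maximal ideal and residue field of a local field or skew field $F$.

An *embedding* is a pair $(E,\mathfrak a)$, where $E|k$ is a field extension in $A$ and $\mathfrak a$ is a hereditary order normalised by $E^\times$. It is *$\sigma$-invariant* if $\sigma(E)=E$ and $\sigma(\mathfrak a)=\mathfrak a$. Let $E_D|k$ be the unramified subextension of $E|k$ of degree $\gcd(f(E|k),d)$. Two embeddings $(E_1,\mathfrak a)$ and $(E_2,\mathfrak a)$ are *equivalent* if some element of $A^\times$ normalises $\mathfrak a$ and conjugates $(E_1)_D$ to $(E_2)_D$.

**Theorem** (Skodlerack [Sk, Theorem 1.2]). *Let $(E_1,\mathfrak a)$ and $(E_2,\mathfrak a)$ be $\sigma$-invariant embeddings, and let $g\in G$ satisfy $gE_1g^{-1}=E_2$. Put $e=e(E_1|k)$ and $f=f(E_1|k)$.*

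*(i) Assume that*

- *(a) $\gcd(f,d)$ divides $e$, or*
- *(b) the integer $n=\dim_D(V)\gcd([E_1:k],d)/[E_1:k]$ is odd and the embeddings are equivalent.*

*Then there is $g_1\in G\cap\mathfrak a$ with $g_1xg_1^{-1}=gxg^{-1}$ for all $x\in E_1$.*

*(ii) In all other cases, assume that $\sigma|_{E_1}\ne\mathrm{id}$, that the non-trivial automorphism of the unramified quadratic subextension of $E_1|k$ extends to an automorphism of $E_1|k$, and that the embeddings are equivalent. Then there is $g_1\in G\cap\mathfrak a$ with $g_1E_1g_1^{-1}=E_2$.*

### Previous work

The only proof of the full theorem known to me is Skodlerack's, which occupies §§2–5 and the appendix of [Sk]. It uses:

- the Broussous–Lemaire map to the building of a centraliser [BL], and its analogue for classical groups;
- the Broussous–Grabitz conjugacy theorem [BG] and Grabitz's results on continuation of hereditary orders [Gr];
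- a Witt decomposition splitting two self-dual chains at once, from Bruhat–Tits theory [BT], followed by a three-case rearrangement;
- the transfer of $h$ to $E_1\otimes_kD$ as in [BS], a three-case construction of a form for the centraliser, and the classification of anisotropic forms.

Later results cover parts of the problem. Skodlerack and Stevens [SS, Proposition 3.1] lift residual isometries over a commutative field by lifting Witt bases. Bayer-Fluckiger and First [BF, Theorem 3.1] prove that two rationally isometric unimodular Hermitian forms on a projective module over a hereditary order are isometric, when the base is a semilocal principal ideal domain in which $2$ is invertible. This is closely related to Proposition 5 below. We use none of these results.

### What is new

The proof is new, and it needs none of the ingredients listed above. We attach to each of the two embeddings a graded module with a Hermitian form, and argue in three steps.

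1. An isometry between these modules lifts to $G\cap\mathfrak a$, by an average and a square root (§3).
2. Conjugacy under $G$ makes the modules isometric up to hyperbolic summands, by the Zassenhaus butterfly identity. So they are isometric as soon as they are isomorphic (§4).
3. Isomorphism is governed by one finite ring $R_0$, which is simple exactly when (a) holds. This settles (a). Otherwise $R_0$ is a product of two fields, and a count of multiplicities gives (b) and (ii) (§5).

The argument does not distinguish between orthogonal, symplectic and unitary forms, or between the shapes of self-dual chains. The extension $E_1|k$ may be wild or inseparable.

Several ideas are borrowed. Graded residue forms are studied in [RTW]. That residual Witt classes do not depend on the lattice goes back to Springer; see [BFT] for an equivariant version. Lifting isometries modulo a radical is classical [QSS], and the first step of Lemma 2 also occurs in [SS]. The function $m$ of §5 is essentially the embedding type of [BG]. From [Sk] come the ideas of moving the chain by $g$, of playing a reflection against a translation (Lemma 2.12 there), and of twisting by an automorphism commuting with $\sigma$ (Lemma 5.7 there). Everything we need from these sources is proved below.

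### Background

Besides basic algebra and the basic theory of local fields, we use two textbook facts.

**(F1)** [Sch, Ch. 10, §2; Re, §14] Either $D=k$, or $d=2$ and $\rho|_k=\mathrm{id}$. In the second case $D$ has a $k$-basis $1,i,j,ij$, where $ij=-ji$, $i^2$ is a non-square unit of $k$, and $j^2$ is a uniformiser of $k$.

**(F2)** [Re, §39] The $\mathfrak a$-stable $o_D$-lattices in $V$ form a strictly decreasing chain $(L_t)_{t\in\mathbb Z}$, and $\mathfrak a=\{a\in A: aL_t\subseteq L_t\text{ for all }t\}$.

## 2. The residual module

Write $E=E_1$ and $\gamma(x)=gxg^{-1}$ for $x\in E$. Call a $k$-algebra homomorphism $\phi:E\to A$ *admissible* if it commutes with $\sigma$ and $\phi(E^\times)$ normalises $\mathfrak a$. The inclusion and $\gamma$ are admissible. Say that $\phi$ is *realised* if there is $g_1\in G\cap\mathfrak a$ with $\phi(x)=g_1xg_1^{-1}$ for all $x\in E$. Part (i) asserts that $\gamma$ is realised.

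### The chain

The normaliser of $\mathfrak a$ and the group $D^\times$ permute the $L_t$ and preserve inclusions, so they act by shifting the index. Let $r>0$ be the shift of a uniformiser of $D$. Let $\nu$ be the valuation of $k$ with $\nu(k^\times)=dr\mathbb Z$, extended to $D$ and to $E$. It is preserved by $\rho$ and $\sigma$. For admissible $\phi$,
$$\phi(x)L_t\,y=L_{t+\nu(x)+\nu(y)}\qquad(x\in E^\times,\ y\in D^\times).\tag{1}$$
Indeed, the shift of $\phi(x)$ is a homomorphism $E^\times\to\mathbb Z$ that agrees with $\nu$ on $k^\times$. It kills the $2$-divisible group $1+\mathfrak p_E$, and $k^\times(1+\mathfrak p_E)$ has finite index in $E^\times$, so it equals $\nu$. In particular, for a uniformiser $\pi$ of $E$, the number $\ell=\nu(\pi)=dr/e$ is an integer.

The duality $L^\#=\{v:h(v,L)\subseteq\mathfrak p_D\}$ is an inclusion-reversing involution on lattices, so it exchanges sums and intersections. It permutes the $L_t$ because $\sigma(\mathfrak a)=\mathfrak a$. Hence there is an integer $c$ with
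$$L_t^\#=L_{c+1-t}\qquad\text{for all }t.\tag{2}$$

### The module

For $F=k,E,D$, let $\operatorname{gr}F=\bigoplus_{t\in\mathbb Z}\{\nu\ge t\}/\{\nu>t\}$ be the associated graded ring. We denote elements and their leading terms by the same letters. Thus $\operatorname{gr}E=\kappa_E[\pi^{\pm1}]$, with $\pi$ in degree $\ell$. If $d=2$, then $\operatorname{gr}D$ is free over $\operatorname{gr}k$ on $1,i,j,ij$, in degrees $0,0,r,r$. Put
$$R=\operatorname{gr}E\otimes_{\operatorname{gr}k}\operatorname{gr}D .$$

A *module* will mean a finitely generated graded right $R$-module. We write $xvy$ for $v\cdot(x\otimes y)$. Submodules are graded, and homomorphisms preserve degrees.

By (1), each admissible $\phi$ makes $\bigoplus_tL_t/L_{t+1}$ into a module $M(\phi)$. Put
$$M=M(\text{inclusion}),\qquad M'=M(\gamma).$$

**Lemma 1.** *Every module is a finite direct sum of simple modules. Two modules $X,X'$ are isomorphic if and only if $X_t\cong X'_t$ over $R_0$ for all $t$. The finite ring $R_0$ is simple if (a) holds, and is $\kappa_E\times\kappa_E$ otherwise.*

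*Proof.* Let $q=\gcd(\ell,r)$. The ring $R$ lives in degrees divisible by $q$. Some monomial $\varpi$ in uniformisers of $E$ and $D$ is a unit of degree $q$, so $R_{sq}=R_0\varpi^s=\varpi^sR_0$ for all $s\in\mathbb Z$. Therefore $X=\bigoplus_{0\le t<q}X_t\otimes_{R_0}R$, and modules are equivalent to $q$-tuples of finite $R_0$-modules. It remains only to compute $R_0$.

If $d=1$, then $R_0=\kappa_E$. Let $d=2$, so that $r=e\ell/2$. If $e$ is even, $R_0$ is the quaternion algebra over $\kappa_E$ with anticommuting generators $i$ and $\pi^{-e/2}\otimes j$, so it is simple. If $e$ is odd, then $R_0=\kappa_E\otimes_{\kappa_k}\kappa_D$. This is a field if $f$ is odd, and is $\kappa_E\times\kappa_E$ if $f$ is even. $\square$

### The form

Let $v\in L_s$ and $w\in L_t$, with $y=h(v,w)\ne0$. Then $h(v,wy^{-1})=1$, so (1) and (2) give $\nu(y)\ge s+t-c$. Thus $h$ induces an $\epsilon$-Hermitian form on each $M(\phi)$, with components
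$$\bar h:\ L_s/L_{s+1}\times L_t/L_{t+1}\longrightarrow(\operatorname{gr}D)_{s+t-c}.$$
It satisfies $\bar h(xv,w)=\bar h(v,\sigma(x)w)$ for $x\in\operatorname{gr}E$. An *isometry* is a module isomorphism preserving $\bar h$.

By (2), the $\kappa_D$-valued pairing between degrees $t$ and $c-t$ is perfect. Any non-zero homogeneous value of $\bar h$ can be rescaled to $1$ as above. So, for a submodule $X$, the degree $t$ part of $X^\perp$ is just the annihilator of $X_{c-t}$.

The usual rules of finite-dimensional linear algebra therefore hold, degree by degree. We have $X^{\perp\perp}=X$. If $X$ is non-degenerate, meaning $X\cap X^\perp=0$, then $M(\phi)=X\oplus X^\perp$. Call submodules $X,Y$ *dual* if every pairing $X_t\times Y_{c-t}\to\kappa_D$ is perfect. Given dual pairs $X,Y$ and $X',Y'$, each homomorphism $\alpha:X\to X'$ has a unique adjoint $\alpha^*:Y'\to Y$, which is a homomorphism by uniqueness.

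## 3. Lifting isometries

**Lemma 2.** *If $\phi$ is admissible and there is an isometry $\beta:M\to M(\phi)$, then $\phi$ is realised.*

*Proof.* We lift $\beta$, making the lift compatible first with $E$, then with $D$, then with $h$.

*Step 1.* Lift $\kappa_E$-bases of $M_0,\dots,M_{\ell-1}$ to vectors $v_\mu\in L_{t_\mu}$. Since $\pi L_0=L_\ell$, Nakayama's lemma shows that they form an $o_E$-basis of $L_0$, hence an $E$-basis of $V$. Moreover $L_t$ is additively generated by the $xv_\mu$ with $x\in E$ and $\nu(x)+t_\mu\ge t$. This holds by construction for $0\le t<\ell$, and follows for all $t$ on multiplying by powers of $\pi$.

Choose $w_\mu\in L_{t_\mu}$ lifting $\beta(\bar v_\mu)$, and define $b_0(\sum x_\mu v_\mu)=\sum\phi(x_\mu)w_\mu$. The $k$-linear map $b=b_0$ satisfies
$$bx=\phi(x)b\ \ (x\in E),\qquad bL_t\subseteq L_t\ \ (t\in\mathbb Z),\qquad b\text{ induces }\beta.\tag{3}$$

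*Step 2.* If $D=k$, keep $b=b_0$. Otherwise put
$$b(v)=\frac14\sum_{y\in\{1,i,j,ij\}}b_0(vy)\,y^{-1}.$$
Each map $v\mapsto b_0(vy)y^{-1}$ satisfies (3), because $\beta$ is $\operatorname{gr}D$-linear. So does their average $b$. The four elements $y$ form a subgroup of $D^\times/k^\times$, so $b$ commutes with right multiplication by each of them. Hence $b$ is $D$-linear, and $b\in\mathfrak a$.

*Step 3.* Put $u=\sigma(b)b$. Applying $\sigma$ to the first identity in (3) gives $x\sigma(b)=\sigma(b)\phi(x)$ for all $x\in E$. So $u$ commutes with $E$. For $v\in L_{c-t}$ and $w\in L_t$, since $\beta$ is an isometry,
$$h(v,uw)=h(bv,bw)\equiv h(v,w)\pmod{\mathfrak p_D}.$$
By (2), this means $(u-1)L_t\subseteq L_{t+1}$. The binomial series
$$z=\sum_{s\ge0}\binom{-1/2}{s}(u-1)^s$$
has coefficients in $\mathbb Z[1/2]$, so it converges in $\mathfrak a$. Its sum is fixed by $\sigma$, commutes with $E$, and satisfies $zuz=1$. Then $g_1=bz$ lies in $G\cap\mathfrak a$, and $g_1x=\phi(x)g_1$ for all $x\in E$. $\square$

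## 4. The butterfly identity and case (a)

Call a submodule $P$ of some $M(\phi)$ *hyperbolic* if $P=X\oplus Y$, where $X$ and $Y$ are dual totally isotropic submodules.

**Lemma 3.** *There are orthogonal decompositions $M=N\perp P$ and $M'=N'\perp P'$ in which $N,N'$ are isometric and $P,P'$ are hyperbolic.*

*Proof.* The chain $L'_t=g^{-1}L_t$ also satisfies (2). Using $g$, identify $M'$ with $\bigoplus_tL'_t/L'_{t+1}$. Now, on both $M$ and $M'$, the action is induced by the inclusion $E\subseteq A$ and the form is induced by $h$.

Let $X\subseteq M$ be the submodule for which $X_t$ is the image of $L_t\cap L'_{t+1}$. Then $(X^\perp)_t$ is the image of
$$L_t\cap(L_{c-t}\cap L'_{c-t+1})^\#=L_t\cap(L_{t+1}+L'_t)=L_{t+1}+(L_t\cap L'_t).$$
So $X\subseteq X^\perp$, and
$$X^\perp/X\;\cong\;\bigoplus_t\frac{L_t\cap L'_t}{(L_{t+1}\cap L'_t)+(L_t\cap L'_{t+1})}.\tag{4}$$
The right side, with its action and its form, is symmetric in $L$ and $L'$. It therefore suffices to show that $M$ is the orthogonal sum of a copy of $X^\perp/X$ and a hyperbolic module.

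By Lemma 1 we can write $X^\perp=X\oplus N$. Then $N$ is isometric to $X^\perp/X$, and it is non-degenerate because $X^{\perp\perp}=X$. So $M=N\perp P$, where $P=N^\perp$ satisfies $P\cap X^\perp=X$.

Write $P=X\oplus Z$. Since $Z\cap X^\perp=0$ and $X\cap Z^\perp\subseteq P\cap P^\perp=0$, the modules $X$ and $Z$ are dual. So there is a unique homomorphism $\lambda:Z\to X$ with $\bar h(\lambda v,w)=\bar h(v,w)$ for all $v,w\in Z$. Then $Y=\{v-\tfrac12\lambda v:v\in Z\}$ is a totally isotropic complement to $X$ in $P$, so $P$ is hyperbolic. $\square$

**Lemma 4.** *Hyperbolic modules that are isomorphic are isometric.*

*Proof.* Let $P=X\oplus Y$ and $P'=X'\oplus Y'$ be hyperbolic. Note first that any isomorphism $\alpha:X\to X'$ extends to the isometry $\alpha\oplus(\alpha^*)^{-1}:P\to P'$.

Decompose $X$ into simple modules, and take the dual decomposition of $Y$. This writes $P$ as an orthogonal sum of *planes*, that is, hyperbolic modules $S\oplus T$ with $S$ and $T$ simple. Do the same for $P'$.

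Suppose $P\cong P'\neq0$, and take a plane $S\oplus T$ of $P$. By Jordan–Hölder, $S$ is isomorphic to one of the two summands of some plane of $P'$. By the first paragraph, these two planes are isometric. Their orthogonal complements are hyperbolic, and are isomorphic by Jordan–Hölder. Conclude by induction on the length. $\square$

**Proposition 5.** *If $M\cong M'$ as modules, then $\gamma$ is realised.*

*Proof.* In Lemma 3 we have $P\cong P'$ by Jordan–Hölder. By Lemma 4, $M$ and $M'$ are isometric. Apply Lemma 2. $\square$

**Proof of (i) under (a).** By Lemma 1 the ring $R_0$ is simple, so a finite $R_0$-module is determined by its cardinality. Both $M_t$ and $M'_t$ have the cardinality of $L_t/L_{t+1}$. Hence $M\cong M'$, and Proposition 5 applies. $\square$

## 5. Cases (b) and (ii)

From now on assume that (a) fails and that the embeddings are equivalent. Thus $d=2$, $f$ is even and $e$ is odd. Since $2r=e\ell$, the class of $r$ has order two in $\mathbb Z/\ell\mathbb Z$.

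### Multiplicities

Write $E_D=k(\iota)$ with $\iota^2=i^2$. On any module $X$, the map $J(v)=\iota vi^{-1}$ is an involution. It commutes with $\operatorname{gr}E$ and with $i$, and anticommutes with $j$. Let $X_t^\pm$ be its eigenspaces in $X_t$, and put
$$m_X(t)=\dim_{\kappa_E}X_t^+.$$
Multiplication by $\pi$ and by $j$ gives
$$m_X(t+\ell)=m_X(t),\qquad\dim_{\kappa_E}X_t^-=m_X(t+r).$$
The two eigenspaces correspond to the two factors of $R_0$. So, by Lemma 1, *the function $m_X$ determines $X$ up to isomorphism.*

Put $m=m_M$ and $m'=m_{M'}$. Since $M_t$ and $M'_t$ have the same cardinality,
$$m(t)+m(t+r)=\dim_{\kappa_E}M_t=m'(t)+m'(t+r).\tag{5}$$
Summing over $0\le t<\ell$ gives
$$\sum_{t\in\mathbb Z/\ell\mathbb Z}m(t)=\tfrac12\dim_EV=\frac{2\dim_DV}{[E:k]}=n.\tag{6}$$

By (F1), $\sigma$ and $\rho$ fix $k$ pointwise. So $\sigma(\iota)=\pm\iota$, and $\rho(i)=\pm i$ in $\kappa_D$. Let $\eta$ be the product of these two signs. As $\kappa_D$ is commutative, we have $\bar h(Jv,w)=\eta\,\bar h(v,Jw)$ for $v,w$ of degrees $t$ and $c-t$.

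Hence, if $X,Y$ are dual submodules of $M$ or of $M'$, then $Y_t^+$ is perfectly paired with $X_{c-t}^\eta$. Put $c'=c$ if $\eta=1$, and $c'=c+r$ if $\eta=-1$. We obtain
$$m_Y(t)=m_X(c'-t).\tag{7}$$
Since $M$ and $M'$ are self-dual, both $m$ and $m'$ are invariant under the reflection $t\mapsto c'-t$.

**Lemma 6.** *Either $m'=m$, or $m'(t)=m(t+r)$ for all $t$.*

*Proof.* By equivalence, some $a\in A^\times$ normalises $\mathfrak a$ and satisfies $a\iota a^{-1}=\pm\gamma(\iota)$. It shifts the chain by some integer $s_0$, and maps $M_t^+$ bijectively onto $(M')^{\pm}_{t+s_0}$. So there is an integer $s$ with $m'(t)=m(t+s)$ for all $t$. Reflecting twice gives
$$m(t+s)=m'(c'-t)=m(c'-t+s)=m(t-s).$$
Let $\Pi\subseteq\mathbb Z$ be the group of periods of $m$, which is also that of $m'$. It contains $2s$ and $2r$. If $r\in\Pi$, then (5) reads $2m=2m'$. Otherwise $r$ is the unique element of order two in the cyclic group $\mathbb Z/\Pi$, so $s\equiv0$ or $s\equiv r$ modulo $\Pi$. $\square$

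### Proof of (i) under (b)

By (6), $n$ is congruent modulo $2$ to the sum of $m$ over the fixed points of the reflection $t\mapsto c'-t$ on $\mathbb Z/\ell\mathbb Z$. Since $n$ is odd, there is a fixed point $t_0$. The only other one is $t_0+r$, so
$$m(t_0)\not\equiv m(t_0+r)\pmod2.$$

By (7), a hyperbolic module $P=X\oplus Y$ has $m_P(t_0)=2m_X(t_0)$. Lemma 3 therefore gives
$$m'(t_0)\equiv m(t_0)\pmod 2.$$
This excludes the second alternative of Lemma 6. So $m'=m$, hence $M\cong M'$, and Proposition 5 applies. $\square$

### Proof of (ii)

If $m'=m$, Proposition 5 applies again. So assume that $m'(t)=m(t+r)$ for all $t$. We twist $\gamma$ by an automorphism of $E$.

*The twist.* Let $\Gamma=\operatorname{Aut}(E|k)$. The kernel of its action on $\kappa_E$ fixes the maximal unramified subextension pointwise, so its order divides the odd number $e$. Hence a Sylow $2$-subgroup $\Gamma_2$ containing $\sigma|_E$ acts faithfully on $\kappa_E$. In particular $\Gamma_2$ is cyclic, and $\sigma$ acts non-trivially on $\kappa_E$.

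By hypothesis the stabiliser of $\iota$ has index two in $\Gamma$, so it does not contain $\Gamma_2$. Choose $\psi\in\Gamma_2$ with $\psi(\iota)=-\iota$. Since $\psi$ commutes with $\sigma$, the map $\gamma\psi$ is admissible, and its image is $E_2$. Replacing $\gamma$ by $\gamma\psi$ changes the sign of $J$, so
$$m_{M(\gamma\psi)}(t)=m'(t+r)=m(t).$$
Thus there is a module isomorphism $\beta:M\to M(\gamma\psi)$.

*Making $\beta$ an isometry.* Put $u=\beta^*\beta$, and choose $\theta\in\kappa_E^\times$ with $\sigma(\theta)=-\theta$. Then $u$ and $\theta$ are commuting automorphisms of $M$, with $u^*=u$ and $\theta^*=-\theta$. The ring $C=\mathbb F_p[u,\theta^2]\subseteq\operatorname{End}(M)$ is finite and commutative. Its elements are self-adjoint, and $u$ and $\theta^2$ are units in it. We claim that
$$u=x^2-\theta^2y^2\qquad\text{for some }x,y\in C.$$

In each residue field of $C$, the sets $\{x^2\}$ and $\{u+\theta^2y^2\}$ both contain more than half of the elements, so they meet. By the Chinese remainder theorem, $u=w(x^2-\theta^2y^2)$ for some $x,y\in C$ and $w\in1+\operatorname{rad}C$. This last group has odd order, so $w$ is a square and can be absorbed into $x$ and $y$. This proves the claim.

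Now $z=x+\theta y$ satisfies $z^*z=u$, so $\beta z^{-1}:M\to M(\gamma\psi)$ is an isometry. By Lemma 2, $\gamma\psi$ is realised by some $g_1\in G\cap\mathfrak a$. Then $g_1E_1g_1^{-1}=E_2$, which completes the proof of the theorem. $\square$

## References

[BF] E. Bayer-Fluckiger and U. A. First, *Rationally isomorphic hermitian forms and torsors of some non-reductive groups*, Adv. Math. 312 (2017); arXiv:1506.07147.

[BFT] E. Bayer-Fluckiger and L. Taelman, *Automorphisms of even unimodular lattices and equivariant Witt groups*, J. Eur. Math. Soc. 22 (2020); arXiv:1708.05540.

[BG] P. Broussous and M. Grabitz, *Pure elements and intertwining classes of simple strata in local central simple algebras*, Comm. Algebra 28 (2000), 5405–5442.

[BL] P. Broussous and B. Lemaire, *Building of GL(m,D) and centralizers*, Transform. Groups 7 (2002), 15–50.

[BS] P. Broussous and S. Stevens, *Buildings of classical groups and centralizers of Lie algebra elements*, J. Lie Theory 19 (2009), 55–78.

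[BT] F. Bruhat and J. Tits, *Schémas en groupes et immeubles des groupes classiques sur un corps local, II: groupes unitaires*, Bull. Soc. Math. France 115 (1987), 141–195.

[Gr] M. Grabitz, *Continuation of hereditary orders in local central simple algebras*, J. Number Theory 77 (1999), 1–26.

[QSS] H.-G. Quebbemann, W. Scharlau and M. Schulte, *Quadratic and Hermitian forms in additive and abelian categories*, J. Algebra 59 (1979), 264–289.

[Re] I. Reiner, *Maximal Orders*, Oxford University Press, 2003.

[RTW] J.-F. Renard, J.-P. Tignol and A. R. Wadsworth, *Graded Hermitian forms and Springer's theorem*, Indag. Math. 18 (2007), 97–134.

[Sch] W. Scharlau, *Quadratic and Hermitian Forms*, Springer, 1985.

[Sk] D. Skodlerack, *Field embeddings which are conjugate under a $p$-adic classical group*, Manuscripta Math. 144 (2014); arXiv:1209.1667.

[SS] D. Skodlerack and S. Stevens, *Intertwining semisimple characters for $p$-adic classical groups*, Nagoya Math. J. 238 (2020); arXiv:1503.08882.

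Statement numbers in [BF], [Sk] and [SS] refer to the arXiv versions.
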